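\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Max Entropy is a 1.4917-Approximation for Half-Integral TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the max entropy algorithm, run on a half-integral optimal solution of the subtour LP, returns a tour of expected cost at most $\frac{179}{120}<1.4917$ times the LP value. The previous guarantee for this algorithm, due to Klein and Taziki, was $1.49776$, so the margin below $\frac32$ grows by a factor of about $3.7$.

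We keep their dual charging scheme and add two ingredients. The first is a resampling inequality, which bounds the probability that an edge has two even endpoints in terms of its max entropy weight. The second is a rule that makes an edge cheaper preferably on outcomes where this costs nothing in the cycle cuts at its endpoints.
\end{abstract}

\section{Introduction}

An instance of the metric traveling salesperson problem (TSP) is a finite metric space $(V,c)$, and the task is to find a cheapest closed walk through all of its points. The $\frac32$ approximation of Christofides and Serdyukov \cite{Chr76,Ser78} was first improved by Karlin, Klein and Oveis Gharan \cite{KKO21}, by a margin later raised to $10^{-34}$ \cite{GKL24}. These works analyze the \emph{max entropy algorithm} \cite{AGMOS17,OSS11}. It solves the subtour LP, draws a spanning tree from the distribution of largest entropy with the LP values as marginals, and adds a cheapest matching on the vertices of odd degree. Its worst-case ratio is unknown.

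The main test case is that of \emph{half-integral} LP solutions, whose entries lie in $\{0,\frac12,1\}$. These are conjectured to be the worst case for the integrality gap \cite{SWvZ14}, and they include instances on which the ratio of max entropy approaches $\frac{11}{8}$ or more \cite{JKW24}. Karlin, Klein and Oveis Gharan \cite{KKO20} proved a guarantee of $1.49993$ for max entropy in this case. Gupta, Lee, Li, Mucha, Newman and Sarkar \cite{GLLMNS22} obtained $1.49842$ with a different tree distribution. Klein and Taziki \cite{KT25} then returned to max entropy and reached $1.49776$ by charging the matching to the dual of the LP. We improve their theorem, for the same algorithm and under the same hypothesis.

\begin{theorem}\label{thm:main}
Let $x$ be a half-integral optimal solution of the subtour LP. The tour that the max entropy algorithm builds from $x$ has expected cost at most
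\[
\Big(\frac32-\frac1{120}\Big)c(x)\le 1.4917\cdot c(x).
\]
\end{theorem}

The theorem does not determine the ratio of the algorithm. It remains far from the lower bound in \cite{JKW24}, and we do not expect our constant to be tight.

\subsection{Other Related Work}

More is known for restricted half-integral solutions. On cycle cut instances, Jin, Klein and Williamson gave a $\frac43$ approximation \cite{JKW23} and showed that max entropy achieves $\frac{10}{7}$ \cite{JKW26}. Bhattacharjee \cite{Bha26} proved a bound of $\frac43$ when the multigraph $2x$ decomposes into closed trails of length at most four. Solutions without proper minimum cuts are treated in \cite{HN19,KT25} by algorithms that perturb the marginals before sampling.

\subsection{Overview}

The sampled tree $T$ has expected cost $c(x)$, so the work lies in bounding the matching. As in \cite{KKO20}, we start with the fractional parity correction $x/2$. We reduce an edge on some of the outcomes where the two outermost minimum cuts containing it are even in $T$. Deeper cuts may then be violated, and we repair them by increasing deeper edges. By the dual argument of \cite{KT25}, it suffices that every minimum cut gains in expectation. Two things limit this gain.

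The first is the supply of outcomes on which an edge may be reduced. In \cite{KT25}, the four edges at a vertex are shown to have total probability at least $\frac4{27}$ of being reducible, by conditioning on the vertex being a leaf. We instead resample all edges at the vertex, whatever its degree. This gives a bound for each individual edge in terms of its weight, and these bounds sum to at least $\frac14$ (Section~\ref{sec:resample}).

The second is the cost of the repairs. The most expensive situation is a reduced edge whose endpoint is a contracted cycle cut. No repair is needed in that cycle cut if it is \emph{balanced}, meaning that $T$ has one edge at each of its two ends. We arrange that a prescribed part of each reduction takes place on such outcomes (Lemma~\ref{lem:events}). Events of this kind were used for general TSP in \cite{KKO21}, where they are called 2-1-1 happy. Here they let us control the repairs with one local statement about a single degree cut.

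\section{Preliminaries}

\subsection{Notation}

Let $G$ be the multigraph on $V$ with $2x_e$ copies of each edge $e$. It is $4$-regular and $4$-edge-connected. We write $\delta(S)$ for the set of edges leaving $S$, and call $S$ a \emph{min cut} if $|\delta(S)|=4$. All cuts of $G$ have even size, so every other cut has at least six edges. A cut is \emph{proper} if both of its shores have at least two vertices. Two sets \emph{cross} if they divide $V$ into four nonempty parts. A \emph{doubled cycle} is a cycle of length at least three with every edge doubled.

For an edge set $F$, put $F_T=|F\cap T|$, and let $\one_e$ indicate that $e\in T$. A vertex set $S$ is \emph{even} or \emph{odd} according to the parity of $\delta(S)_T$. A pair of edges is \emph{split} if exactly one of them is in $T$.

\subsection{Polyhedral Background}

The subtour LP minimizes $c(x)$ over $x\ge0$ subject to $x(\delta(v))=2$ for all $v$ and $x(\delta(S))\ge2$ for all $\emptyset\ne S\subsetneq V$. For metric costs, removing the degree equations does not change its value \cite{GB93}. Since $x$ is optimal, duality and complementary slackness give numbers $z_S\ge0$, supported on min cuts, with
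\begin{equation}\label{eq:dual}
c(x)=2\sum_S z_S,\qquad\qquad c_e=\sum_{S:\,e\in\delta(S)}z_S\quad\text{for every edge $e$ of $G$.}
\end{equation}

Let $O$ be the set of odd vertices of $T$. An \emph{$O$-join solution} is a vector $y\ge0$ on the edges of $G$ with $y(\delta(S))\ge1$ for every odd $S$. A cheapest perfect matching on $O$ costs at most $c(y)$ for every such $y$ \cite{EJ73}.

\subsection{Max Entropy Distribution}

A random spanning tree is \emph{$\lambda$-uniform} if each tree has probability proportional to the product of its weights $\lambda_e$. For marginals in the relative interior of the spanning tree polytope, the distribution of largest entropy is $\lambda$-uniform for some $\lambda>0$. The weights can be computed to exponentially small error in polynomial time \cite{AGMOS17}. Like \cite{KKO20,KT25}, we analyze the exact distribution. See \cite{SV19,KKO21} for the treatment of the numerical error.

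\subsection{Algorithm and Critical Sets}

We use the algorithm as it is stated in \cite{KKO20,KT25}. Fix an edge $e^+$ with $x_{e^+}=1$. If there is none, create one by replacing a vertex with two copies at distance zero, which preserves optimality. Then proceed as follows.
\begin{enumerate}
\item While the current graph has a proper min cut that is crossed by no min cut and does not contain both ends of $e^+$, take a minimal such set $S$. Independently sample a spanning tree $T_S$ of the graph induced on $S$ from the max entropy distribution with all marginals $\frac12$. Contract $S$.
\item The remaining graph is a doubled cycle, which we call the \emph{outer cycle}. Choose one edge from each of its parallel pairs, uniformly and independently.
\item Let $T$ consist of all chosen edges. Return $T$ together with a cheapest perfect matching on $O$.
\end{enumerate}
Thus $T$ is a spanning tree plus an edge. It contains each edge of $G$ with probability $\frac12$, so $\E[c(T)]=c(x)$.

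The \emph{critical sets} are the singletons and the sets contracted in Step 1. They form a laminar family. For a critical set $S$ that is not a singleton, let $G_S$ be obtained from $G$ by contracting each child of $S$ and the complement of $S$.

\begin{fact}[{\cite[Section 3]{KKO20}; see also \cite[Section 4]{GLLMNS22}}]\label{fact:hier}
Each $G_S$ is either a doubled cycle or a simple graph without proper min cuts. We call $S$ a \emph{cycle cut} in the first case and a \emph{degree cut} in the second. Up to complementation, every min cut of $G$ is one of the following:
\begin{enumerate}[label=(\roman*),nosep]
\item a child of a degree cut;
\item a union of consecutive children of a cycle cut, but not of all its children;
\item a union of consecutive sets on the outer cycle.
\end{enumerate}
\end{fact}

For a cycle cut, $T_S$ takes one edge from each parallel pair by independent fair coins. For a degree cut, no nontrivial constraint of the spanning tree polytope is tight, so $T_S$ is $\lambda$-uniform with $\lambda>0$.

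\section{Overview of our Method}

\subsection{Hierarchy of Critical Cuts}

The \emph{inner edges} of a critical set are those joining two different children. Following \cite{KKO20}, inner edges of degree cuts are \emph{top edges}. Inner edges of cycle cuts and edges of the outer cycle are \emph{bottom edges}, and two bottom edges in the same parallel pair are \emph{companions}.

\begin{definition}[Sides and Balance]
The children of a cycle cut $S$ form a path. The \emph{sides} of $S$ are the pair of edges of $\delta(S)$ at the first child and the pair at the last child. For every other critical set, fix an arbitrary partition of its four edges into two pairs and call these its sides. A critical set is \emph{balanced} if both of its sides are split.
\end{definition}

A balanced set is even. If a set is even but not balanced, then neither of its sides is split.

\begin{definition}[Boundary and Interior]
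Let $S$ be a degree cut. As $G_S$ is simple, the edges of $\delta(S)$ end at four distinct children, the \emph{boundary} children. The other children are \emph{interior}. An inner edge is \emph{interior}, \emph{mixed} or a \emph{rim edge} if it has zero, one or two boundary endpoints, respectively.

At a boundary child $v$, we write $r_v$ for the edge in $\delta(S)$. We name the three inner edges $e_1,e_2,e_3$ so that the sides of $v$ are $\{r_v,e_1\}$ and $\{e_2,e_3\}$. The \emph{inner degree} of a child is its degree in $T_S$.
\end{definition}

\subsection{Constructing the $O$-Join Solution}

Every edge starts at $y_e=\frac14$, and a reduction lowers it by $\frac1{12}$. Cuts with six or more edges therefore stay satisfied. Section~\ref{sec:analysis} specifies the reductions and the repairs, and proves the following.

\begin{lemma}\label{lem:main}
There is a random vector $y$ that is always an $O$-join solution and satisfies $\E[y(\delta(S))]\le\frac{59}{60}$ for every min cut $S$.
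\end{lemma}

The theorem follows by the dual charging argument of \cite{KT25}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dual} and Lemma~\ref{lem:main},
\[
\E[c(y)]=\sum_S z_S\,\E[y(\delta(S))]\le\frac{59}{60}\sum_S z_S=\frac{59}{120}\,c(x).
\]
The matching costs at most $c(y)$, and $\E[c(T)]=c(x)$.
\end{proof}

\section{Probabilistic and Structural Lemmas}

\subsection{Strongly Rayleigh Distributions}

A random edge set is \emph{strongly Rayleigh} if its generating polynomial is real stable, that is, nonzero whenever all variables have positive imaginary part. We use the following facts from \cite{BBL09}. A $\lambda$-uniform spanning tree is strongly Rayleigh, and the property is preserved under independent products and under conditioning on one edge. In particular, $T$ is strongly Rayleigh. In such a distribution, distinct edges have nonpositive covariance, and $F_T$ is distributed as a sum of $|F|$ independent Bernoulli variables.

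Since $|T|$ is constant, the covariances of $\one_e$ with all other edge indicators sum to $-\frac14$. Hence
\begin{equation}\label{eq:cov}
-\tfrac14\le\Cov(\one_e,F_T)\le0\qquad\text{whenever }e\notin F.
\end{equation}

The next estimates are minor variants of ones in \cite{KKO20}.

\begin{lemma}\label{lem:bern}
Let $Z$ be a sum of $k$ independent Bernoulli variables with $\Prob[Z\ge1]=1$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $k=3$ and $\frac32\le\E[Z]\le2$, then $\Prob[Z=2]\ge\frac38$.
\item If $k=3$ and $\E[Z]=\frac32$, then $\Prob[Z=2]\le\frac12$ and $\Prob[Z=1]\le\frac9{16}$.
\item If $k=4$ and $\E[Z]=2$, then $\Prob[Z\text{ is even}]\ge\frac{13}{27}$.
\end{enumerate}
\end{lemma}

\begin{proof}
One success probability equals $1$. Call the others $\theta_i$, and let $\sigma$ be their sum. For $k=3$, the probability $\Prob[Z=2]=\sigma-2\theta_1\theta_2$ lies in $[\sigma-\sigma^2/2,\sigma]$, and $\Prob[Z=1]\le(1-\sigma/2)^2$. This gives (a) and (b).

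In (c), the probability is $\frac12\big(1-\prod_i(1-2\theta_i)\big)$. The three factors sum to $1$ and at most one is negative, so their product is at most $\frac1{27}$.
\end{proof}

\subsection{Polynomial Capacity}

We need the degree-two case of Gurvits's capacity bound \cite{Gur08}. It is applied with $k=2$ in \cite{KT25}.

\begin{lemma}\label{lem:pairs}
Any $k$ disjoint pairs of edges are simultaneously split with probability at least $2^{-k}$. In particular, every critical set is balanced with probability at least $\frac14$.
\end{lemma}

\begin{proof}
For pairs $P_1,\dots,P_k$, let $p(w)=\E\big[\prod_i w_i^{(P_i)_T}\big]$. This polynomial is real stable, has nonnegative coefficients, and has degree at most two in each variable. By Jensen's inequality, $p(w)\ge\prod_i w_i$ for $w>0$.

Write $p=p_0+p_1w_k+p_2w_k^2$. For positive $w_1,\dots,w_{k-1}$ this has only real roots in $w_k$, so $4p_0p_2\le p_1^2$. Thus
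\[
\prod_{i<k}w_i\le\inf_{w_k>0}\frac{p}{w_k}=p_1+2\sqrt{p_0p_2}\le2p_1 .
\]
The nonzero polynomial $p_1=\partial_kp|_{w_k=0}$ is again real stable. Repeating the step $k$ times shows that the coefficient of $w_1\cdots w_k$ is at least $2^{-k}$.
\end{proof}

\subsection{Structure of Critical Cuts}

The following two observations appear in \cite{KKO20,KT25}.

\begin{lemma}\label{lem:twist}
Let the cycle cut $S$ be a child of a cycle cut or lie on the outer cycle. Let $f,f'$ be the companions joining $S$ to a neighbor $S'$ on that cycle. Then $f$ and $f'$ lie in different sides of $S$.
\end{lemma}

\begin{proof}
Otherwise both meet the same end child $S_1$ of $S$. Then $S_1\cup S'$ is a min cut that crosses $S$, and $S$ would not have been contracted.
\end{proof}

\begin{lemma}\label{lem:triangle}
If $S$ is a degree cut and $G_S\ne K_5$, then its rim edges contain no triangle. Hence, if a boundary child has three rim edges, each of the other boundary children has exactly one.
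\end{lemma}

\begin{proof}
Such a triangle forms a $K_4$ with the contracted complement of $S$. Four edges leave this $K_4$, so $G_S$ has exactly one other vertex. Being simple and $4$-regular, it is $K_5$.
\end{proof}

\subsection{Resampling the Edges at a Vertex}\label{sec:resample}

For the rest of this section, fix a degree cut $S$ with weights $\lambda$. For a child $v$ and an inner edge $e$ at $v$, define
\[
\pi_v(e)=\frac{\lambda_e}{\sum_{f\text{ inner at }v}\lambda_f},
\qquad\qquad
\omega_v(e)=\frac{\pi_v(e)}{1-\pi_v(e)} .
\]
Let $T_S-v$ be the forest obtained from $T_S$ by deleting $v$. The inner degree of $v$ is the number of components of this forest.

\begin{lemma}[Resampling]\label{lem:resample}
We have $\pi_v(e)\le\frac12$. If an event $U$ and a bit $\xi\in\{0,1\}$ are determined by $T_S-v$, then
\[
\Prob[U\text{ and }\one_e=\xi]\ \ge\ \omega_v(e)\cdot\Prob[U\text{ and }e\notin T].
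\]
\end{lemma}

\begin{proof}
Given $T_S-v$, the tree contains one edge from $v$ to each component, chosen with probability proportional to $\lambda$. So $X=\Prob[e\in T\mid T_S-v]$ is always at least $\pi_v(e)$. Since $\E[X]=\frac12$, we get $\pi_v(e)\le\frac12$ and $\omega_v(e)\le1$.

It follows that both $X$ and $1-X$ are at least $\omega_v(e)(1-X)$. Therefore
\[
\Prob[U\text{ and }\one_e=\xi]\ge\E\big[\one[U]\min(X,1-X)\big]\ge\omega_v(e)\,\E\big[\one[U](1-X)\big].\qedhere
\]
\end{proof}

For an interior child $v$ and an edge $e$ at $v$, put
\[
h_v(e)=\min\Big\{\frac1{10},\ \frac3{16}\,\omega_v(e)\Big\}.
\]

\begin{lemma}\label{lem:interior}
Let $v$ be an interior child.
\begin{enumerate}[label=(\alph*),nosep]
\item For $e\in\delta(v)$ and a bit $\xi$ determined by $T_S-v$, we have $\Prob[v\text{ even and }\one_e=\xi]\ge h_v(e)$.
\item If $e=uv$ is an interior edge, then $\Prob[u,v\text{ even}]\ge h_v(e)$.
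\item $\sum_{e\in\delta(v)}h_v(e)\ge\frac15$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\delta(v)\setminus\{e\}$. Conditioned on $e\notin T$, the count $F_T$ is at least $1$. Its conditional mean is $\frac32-2\Cov(\one_e,F_T)$, which lies in $[\frac32,2]$ by \eqref{eq:cov}. Lemma~\ref{lem:bern}(a) gives $\Prob[\delta(v)_T=2,\ e\notin T]\ge\frac3{16}$. Now (a) follows from Lemma~\ref{lem:resample} with $U=\{\delta(v)_T=2\}$.

For (b), the other three edges at $u$ avoid $v$ because $G_S$ is simple. Apply (a) with $\xi$ the parity of their number in $T$.

For (c), the four numbers $\pi_v(e)$ sum to $1$, and $\pi\mapsto\pi/(1-\pi)$ is convex and increasing. If no $h_v(e)$ equals $\frac1{10}$, the sum is at least $\frac3{16}\cdot4\cdot\frac13=\frac14$. If exactly one does, the other three edges have total $\pi_v$ at least $\frac12$, and they contribute at least $\frac3{16}\cdot3\cdot\frac15>\frac1{10}$. If two or more do, the claim is immediate.
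\end{proof}

\subsection{Edges at the Boundary of a Degree Cut}

Throughout, we use that $T\cap\delta(S)$ is independent of $T_S$.

\begin{lemma}\label{lem:mixed}
Let $e=vw$ be a mixed edge with boundary endpoint $v$. Then
\[
\Prob[v,w\text{ even}]\ge\frac{13}{54},\qquad
\Prob[v\text{ even},\,w\text{ balanced}]\ge\frac18,\qquad
\Prob[w\text{ even},\,v\text{ balanced}]\ge\frac{h_w(e)}2 .
\]
\end{lemma}

\begin{proof}
Given $T_S$, the edge $r_v$ makes $v$ even with probability $\frac12$. The first two bounds thus follow from Lemmas~\ref{lem:bern}(c) and~\ref{lem:pairs}.

For the third, it suffices to show that with probability at least $h_w(e)$, the child $w$ is even and the side $\{e_2,e_3\}$ of $v$ is split. If $e=e_2$, apply Lemma~\ref{lem:interior}(a) at $w$ with $\xi=1-\one_{e_3}$. The case $e=e_3$ is symmetric. If $e=e_1$, then $\{e_2,e_3\}$ and the two sides of $w$ are three disjoint pairs. They are all split with probability at least $\frac18>h_w(e)$.
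\end{proof}

For a rim edge $e=uv$, define $t_e=\Prob[r_u,r_v\in T]$.

\begin{lemma}\label{lem:rim}
Let $e=uv$ be a rim edge.
\begin{enumerate}[label=(\alph*),nosep]
\item $t_e\le\frac14$, and $t_e+t_f\ge\frac14$ for any other rim edge $f$ at $v$.
\item $\Prob[u\text{ even},\,v\text{ balanced}]\ge t_e/2$.
\item $\Prob[u,v\text{ even}]\ge\max\{t_e,\ \omega_v(e)/4\}$.
\item If $G_S=K_5$, then $\Prob[u,v\text{ even}]=\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:cov} applied to the edge $r_v$.

The patterns $11$ and $00$ of $(\one_{r_u},\one_{r_v})$ have probability $t_e$ each. The other two have probability $\frac12-t_e\ge t_e$ each. Given $T_S$, exactly one pattern makes both $u$ and $v$ even. The side $\{e_2,e_3\}$ of $v$ is split with probability at least $\frac12$ by Lemma~\ref{lem:pairs}, which gives (b).

Let $D$ be the probability that the inner degrees of $u$ and $v$ have different parities. Then
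\[
\Prob[u,v\text{ even}]=t_e+(\tfrac12-2t_e)D\ge t_e .
\]
The forest $T_S-v$ determines the inner degree of $v$ and the two other inner edges at $u$. So Lemma~\ref{lem:resample}, with $U$ the sure event, gives $D\ge\omega_v(e)/2$. The displayed probability is then at least $\omega_v(e)/4+t_e(1-\omega_v(e))$, proving (c).

If $G_S=K_5$, then $T_S$ is a uniform spanning tree of $K_4$. Eight of these sixteen trees give $u$ and $v$ degrees of different parity. Hence $D=\frac12$, proving (d).
\end{proof}

Call a rim edge $uv$ \emph{weak} if $\Prob[u,v\text{ even}]<\frac1{20}$. We will never reduce a weak edge. The next lemma shows how its endpoints are compensated.

\begin{lemma}\label{lem:weak}
Suppose a boundary child $v$ has a weak edge.
\begin{enumerate}[label=(\alph*),nosep]
\item Every other rim edge $f$ at $v$ has $t_f>\frac15$, and in particular is not weak.
\item If the weak edge is $e_1$, then $\Prob[v\text{ is even but not balanced}]\le\frac3{32}$.
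\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rim}(c), a weak edge $e$ has $t_e<\frac1{20}$ and $\omega_v(e)<\frac15$, so $\pi_v(e)<\frac16$. Part (a) now follows from Lemma~\ref{lem:rim}(a) and (c).

The event in (b) says that neither side of $v$ is split. Given $T_S$, the side $\{r_v,e_1\}$ is split with probability $\frac12$. Also $\Prob[e_2,e_3\in T]=\Prob[e_2,e_3\notin T]$, since both marginals are $\frac12$. The event therefore has probability
\[
\Prob[e_2,e_3\notin T]=\Prob[v\text{ has inner degree }1]\cdot\pi_v(e_1)\le\frac9{16}\cdot\frac16
\]
by Lemma~\ref{lem:bern}(b).
\end{proof}

\section{Analysis}\label{sec:analysis}

Each edge $e$ will be reduced on an event $A_e$. In addition, each boundary child $v$ of a degree cut gives \emph{shares} $s_v(e)\ge0$, summing to $1$, to its three inner edges. The shares say who pays when $r_v$ is reduced while $v$ is odd. We put $s_v=0$ for interior children. For a top edge $e=uv$, define
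\[
m_e=\Prob[A_e]-\frac{s_u(e)+s_v(e)}8,
\qquad\qquad
q_v(e)=\Prob[A_e\text{ and $v$ is not balanced}].
\]
The \emph{margin} $m_e$ will be a lower bound on the net reduction of $e$. The quantity $q_v(e)$ will bound the repair that $e$ causes in $v$ when $v$ is a cycle cut.

\begin{lemma}\label{lem:events}
In every degree cut $S$, the events and shares can be chosen with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each inner edge $e$, the event $A_e$ is determined by $T_S$, $T\cap\delta(S)$ and independent auxiliary randomness. It implies that both endpoints of $e$ are even, and $\Prob[A_e]\le\frac15$. Either $m_e\ge\frac1{20}$ or $m_e=\Prob[A_e]$.
\item At an interior child $v$, we have $\sum_{e\in\delta(v)}m_e\ge\frac15$, and $q_v(e)\le m_e\le\frac1{10}$ for each $e\in\delta(v)$.
\item At a boundary child $v$, with $Q_v=q_v(e_1)+q_v(e_2)+q_v(e_3)$,
\[
m_{e_1}+m_{e_2}+m_{e_3}\ge\frac3{20},\qquad m_{e_2}+m_{e_3}\ge\frac1{10},\qquad
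Q_v\le\frac{11}{40},\qquad Q_v-m_{e_1}\le\frac9{40}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give each inner edge an independent uniform variable in $[0,1]$, so that we can pass to subevents of any smaller probability. We use this through the following selection rule. Suppose $B_1,B_2\subseteq B$ are events with $\Prob[B_i]\ge a_i\ge0$, and $a_1+a_2\le p\le\Prob[B]$. Then some $A\subseteq B$ has $\Prob[A]=p$ and $\Prob[A\cap B_i]\ge a_i$ for both $i$. Indeed, take a subevent of $B_i$ of probability $a_i$ for each $i$, and enlarge their union inside $B$. For us, $B$ says that both endpoints are even, and $B_i$ adds that the $i$th endpoint is balanced.

\paragraph{Bonuses and shares.}
Let $v$ be a boundary child. By Lemma~\ref{lem:weak}(a), it has at most one weak edge. If it has one, choose an edge $e\in\{e_2,e_3\}$ that is not weak and give it the \emph{bonus} $\beta_v(e)=\frac1{20}$. All other bonuses are zero. The shares depend on the number of rim edges at $v$.
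\begin{itemize}
\item \emph{At most one rim edge.} Put share $\frac12$ on each of two mixed edges.
\item \emph{Two rim edges.} Put $\frac45$ on the mixed edge and $\frac15$ on the rim edge with the larger $t_e$.
\item \emph{Three rim edges.} Use the two edges with the largest $t_e$. If $v$ has no weak edge, give each $\frac12$. Otherwise these are the two edges that are not weak. Give $\frac25$ to the one with the bonus and $\frac35$ to the other.
\end{itemize}
By Lemma~\ref{lem:rim}(a), a rim edge with a positive share has $t_e\ge\frac18$, and so is not weak. Write
\[
\kappa_v(e)=\frac{s_v(e)}8+\beta_v(e).
\]
For a rim edge $e$ at $v$ we have
\begin{equation}\label{eq:kappa}
\kappa_v(e)\le t_e/2 .
\end{equation}
Indeed, if $v$ has no weak edge, then $\kappa_v(e)\le\frac1{16}$, and it is positive only when $t_e\ge\frac18$. If $v$ has a weak edge, then $\kappa_v(e)\le\frac1{10}$, and it is positive only when $t_e>\frac15$.

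\paragraph{Interior edges.}
For $e=uv$, choose $A_e$ of probability $\max\{h_u(e),h_v(e)\}$, using Lemma~\ref{lem:interior}(b). Then $m_e=\Prob[A_e]\le\frac1{10}$.

\paragraph{Mixed edges.}
Let $e=vw$ with boundary endpoint $v$. Choose $A_e$ of probability $s_v(e)/8+m_e$, where
\[
m_e=\max\Big\{\frac1{20}+\beta_v(e),\ h_w(e)\Big\}\le\frac1{10}.
\]
Since $s_v(e)\le\frac45$, this probability is at most $\frac15<\frac{13}{54}$. We require
\[
\Prob[A_e,\ w\text{ balanced}]\ge\frac{s_v(e)}8,
\qquad
\Prob[A_e,\ v\text{ balanced}]\ge m_e-\frac1{20}-\beta_v(e).
\]
The first amount is at most $\frac18$. The second is at most $h_w(e)/2$, because $h_w(e)\le\frac1{10}$. Their sum is at most $\Prob[A_e]$, so Lemma~\ref{lem:mixed} and the selection rule provide $A_e$. We obtain $q_w(e)\le m_e$ and $q_v(e)\le\frac1{20}+\kappa_v(e)$.

\paragraph{Rim edges.}
If $e=uv$ is weak, let $A_e$ be empty, so that $m_e=0$. Otherwise choose $A_e$ of probability
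\[
p=\frac1{20}+\kappa_u(e)+\kappa_v(e),
\]
with $\Prob[A_e,\ u\text{ balanced}]\ge\kappa_v(e)$ and $\Prob[A_e,\ v\text{ balanced}]\ge\kappa_u(e)$. These two amounts are available by \eqref{eq:kappa} and Lemma~\ref{lem:rim}(b). It remains to check that $p\le\frac15$ and $p\le\Prob[u,v\text{ even}]$. If $\kappa_u(e)=\kappa_v(e)=0$, this holds because $e$ is not weak. Otherwise $t_e\ge\frac18$, and there are three cases.
\begin{itemize}
\item \textbf{Case 1: $G_S=K_5$.} By Lemma~\ref{lem:rim}(d), no edge is weak and $\Prob[u,v\text{ even}]=\frac14$. Here $p\le\frac1{20}+\frac18<\frac15$.
\item \textbf{Case 2: $G_S\ne K_5$ and an endpoint, say $v$, has three rim edges.} By Lemma~\ref{lem:triangle}, $e$ is the only rim edge at $u$, so $\kappa_u(e)=0$. Thus $p\le\frac1{20}+\frac{t_e}2\le\min\{t_e,\frac15\}$.
\item \textbf{Case 3: both endpoints have at most two rim edges.} Each share on $e$ is at most $\frac15$. If $e$ has no bonus, then $p\le\frac1{10}\le t_e$. If it has one, then $t_e>\frac15$ by Lemma~\ref{lem:weak}(a), while $p\le\frac1{20}+2(\frac1{40}+\frac1{20})=\frac15$.
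\end{itemize}
In the last two cases we conclude with Lemma~\ref{lem:rim}(c). So $A_e$ exists. It has $m_e=\frac1{20}+\beta_u(e)+\beta_v(e)$ and $q_v(e)\le\frac1{20}+\kappa_v(e)$.

\paragraph{Verification.}
Part (a) holds by construction. Every edge at an interior child $v$ has $h_v(e)\le m_e\le\frac1{10}$ and $q_v(e)\le m_e$. With Lemma~\ref{lem:interior}(c), this gives (b).

At a boundary child $v$, every inner edge that is not weak satisfies
\[
m_e\ge\frac1{20}+\beta_v(e),\qquad\qquad q_v(e)\le\frac1{20}+\beta_v(e)+\frac{s_v(e)}8 .
\]
A weak edge has $m_e=q_v(e)=0$, and its $\frac1{20}$ has been moved, as the bonus, to $e_2$ or $e_3$. Summing gives the first three inequalities in (c). If $e_1$ is not weak, the fourth follows from $m_{e_1}\ge\frac1{20}$. If $e_1$ is weak, Lemma~\ref{lem:weak}(b) gives $Q_v\le2\cdot\frac3{32}<\frac9{40}$.
\end{proof}

\paragraph{Construction of the $O$-Join Solution.}
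For top edges, use the events and shares of Lemma~\ref{lem:events}. All inner edges of a cycle cut $S$ use one common event of probability exactly $\frac14$. It is the event that $S$ is balanced, thinned by an independent coin, which is possible by Lemma~\ref{lem:pairs}. All edges of the outer cycle use one independent coin of probability $\frac14$.

For a cycle cut $S$, define
\[
I_S=\max_{P\text{ a side of }S}\ \one[P\text{ is not split}]\cdot\sum_{f\in P}\one[A_f].
\]
The \emph{increase} of an edge is
\[
i_e=\begin{cases}
\sum_v s_v(e)\,\one[A_{r_v}\text{ and $v$ is odd}]&\text{if $e$ is a top edge,}\\
I_S/2&\text{if $e$ is an inner edge of the cycle cut $S$,}\\
0&\text{if $e$ lies on the outer cycle,}
\end{cases}
\]
where $v$ runs over the boundary endpoints of $e$. Finally, set
\[
y_e=\frac14-\frac{\one[A_e]-i_e}{12},\qquad\qquad g_e=\Prob[A_e]-\E[i_e].
\]
We call $g_e$ the \emph{gain} of $e$. A min cut $S$ has $\E[y(\delta(S))]=1-g(\delta(S))/12$, so our goal is $g(\delta(S))\ge\frac15$.

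\begin{lemma}\label{lem:feasible}
The vector $y$ is always an $O$-join solution.
\end{lemma}

\begin{proof}
Every $y_e$ is at least $\frac16$, so only odd min cuts need attention. On each, we show that the total increase is at least the number of reduced edges. We go through the list in Fact~\ref{fact:hier}.

If $v$ is an odd child of a degree cut, then none of the inner edges at $v$ is reduced. If $v$ is a boundary child and $r_v$ is reduced, these edges receive a total increase of at least $1$.

A cut formed by two pairs of companions is even. Any remaining min cut consists of a side $P$ of a cycle cut $S$ and a pair of inner companions of $S$. If it is odd, then $P$ is not split. So $S$ is not balanced, and the companions are not reduced. Their total increase is $I_S$, which is at least the number of reduced edges in $P$.
\end{proof}

The construction has two independence properties.
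\begin{enumerate}[label=(I\arabic*)]
\item For a critical set $S$ that is not a singleton, $T_S$ is independent of $T\cap\delta(S)$ and the events $(A_f)_{f\in\delta(S)}$, taken jointly. These depend only on the trees of proper ancestors of $S$, the outer cycle and auxiliary randomness.
\item The fair coins that choose between companions in a cycle cut $S$ are independent of all this together with the reduction event of the inner edges of $S$. Likewise, the coins of the outer cycle are independent of its reduction event.
\end{enumerate}
Define the \emph{load} of an edge by $\ell_e=\frac58\Prob[A_e]$ for a top edge and $\ell_e=\frac18$ for a bottom edge. In both cases,
\begin{equation}\label{eq:load}
\tfrac12\Prob[A_e]\le\ell_e\le\tfrac18 .
\end{equation}

\begin{lemma}\label{lem:topgain}
Every top edge $e$ satisfies
\[
g_e\ge m_e+\sum_v s_v(e)\Big(\frac18-\ell_{r_v}\Big)\ge m_e,
\]
where $v$ runs over its boundary endpoints.
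\end{lemma}

\begin{proof}
It suffices to show that $\Prob[A_{r_v}\text{ and $v$ is odd}]\le\ell_{r_v}$. By (I1), the inner degree of $v$ is independent of the pair $(\one[A_{r_v}],\one_{r_v})$. By Lemma~\ref{lem:bern}, it is even with probability between $\frac38$ and $\frac12$. So $v$ is odd with conditional probability at most $\frac58$, which settles the case of a top edge $r_v$. If $r_v$ is a bottom edge, then $\one_{r_v}$ is a fair coin independent of $A_{r_v}$ by (I2). The probability is then exactly $\frac14\cdot\frac12$.
\end{proof}

Next we bound the increases in a cycle cut.

\begin{lemma}\label{lem:increase}
Let $S$ be a cycle cut.
\begin{enumerate}[label=(\alph*),nosep]
\item If $S$ is an interior child of a degree cut, then $\E[I_S]\le\sum_{e\in\delta(S)}m_e$.
\item If $S$ is a boundary child of a degree cut, then $\E[I_S]\le Q_S+\ell_{r_S}$.
\item Otherwise, write its sides as $\{f,e\}$ and $\{f',e'\}$, with $f,f'$ as in Lemma~\ref{lem:twist}. Then $\E[I_S]\le\frac18+\ell_e+\ell_{e'}$.
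\end{enumerate}
In all cases, $\E[I_S]\le\frac25$.
\end{lemma}

\begin{proof}
In (a) and (b), bound the maximum in $I_S$ by a sum. An inner edge $e$ of the parent contributes at most $q_S(e)$, since $S$ is not balanced when one of its sides is not split. In (b), property (I1) for the parent shows that $\one_{e_1}$ is a fair coin independent of $(\one[A_{r_S}],\one_{r_S})$. So $r_S$ contributes $\frac12\Prob[A_{r_S}]\le\ell_{r_S}$.

In (c) we have $A_f=A_{f'}$. On this event $S$ is even, because either its parent is balanced or it lies on the outer cycle. Its two sides are then both split or both not split. Hence
\[
I_S\le\one[A_f,\ \{f,e\}\text{ not split}]+\one[A_e,\ \{f,e\}\text{ not split}]+\one[A_{e'},\ \{f',e'\}\text{ not split}].
\]
By (I2), the coin choosing between $f$ and $f'$ is independent of $\one_e$, $\one_{e'}$ and the three reduction events, taken jointly. The three terms therefore have expectations $\frac18$, $\frac12\Prob[A_e]$ and $\frac12\Prob[A_{e'}]$. Now apply \eqref{eq:load}.

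By Lemma~\ref{lem:events} and \eqref{eq:load}, the three bounds are at most $\frac4{10}$, $\frac{11}{40}+\frac18$ and $\frac38$.
\end{proof}

It follows that every bottom edge has gain at least $\frac14-\frac15=\frac1{20}$. By Lemmas~\ref{lem:events}(a) and~\ref{lem:topgain}, a top edge has $g_e\ge\frac1{20}$ or $g_e\ge\Prob[A_e]\ge\ell_e$. In view of \eqref{eq:load}, every edge satisfies
\begin{equation}\label{eq:net}
g_e-\ell_e\ge-\frac3{40}.
\end{equation}

\begin{lemma}\label{lem:topcut}
Every child $v$ of a degree cut has $g(\delta(v))\ge\frac15$.
\end{lemma}

\begin{proof}
For an interior child, combine Lemmas~\ref{lem:events}(b) and~\ref{lem:topgain}. The shares of a boundary child sum to $1$, so Lemma~\ref{lem:topgain}, Lemma~\ref{lem:events}(c) and \eqref{eq:net} give
\[
g(\delta(v))\ge m_{e_1}+m_{e_2}+m_{e_3}+\frac18+(g_{r_v}-\ell_{r_v})\ge\frac3{20}+\frac18-\frac3{40}=\frac15 .\qedhere
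\]
\end{proof}

\begin{lemma}\label{lem:bottomcut}
A cut formed by a side $P$ of a cycle cut $S$ and a pair of inner companions of $S$ has gain at least $\frac15$.
\end{lemma}

\begin{proof}
The gain is $\frac12-\E[I_S]+g(P)$, so we need $\E[I_S]-g(P)\le\frac3{10}$. We follow the cases of Lemma~\ref{lem:increase}, and use $g_e\ge m_e$ for top edges.
\begin{itemize}
\item \textbf{Case 1: $S$ is an interior child of a degree cut.} Then $\E[I_S]-g(P)$ is at most the sum of the two margins on the other side, which is at most $\frac15$.
\item \textbf{Case 2: $S$ is a boundary child of a degree cut.} We use Lemma~\ref{lem:events}(c). For $P=\{r_S,e_1\}$, inequality \eqref{eq:net} gives
\[
\E[I_S]-g(P)\le(Q_S-m_{e_1})+(\ell_{r_S}-g_{r_S})\le\frac9{40}+\frac3{40}=\frac3{10}.
\]
For $P=\{e_2,e_3\}$,
\[
\E[I_S]-g(P)\le\frac{11}{40}+\frac18-\frac1{10}=\frac3{10}.
\]
\item \textbf{Case 3: $S$ is a child of a cycle cut or lies on the outer cycle.} By symmetry let $P=\{f,e\}$. Since $f$ is a bottom edge,
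\[
\E[I_S]-g(P)\le\frac18+\ell_{e'}+(\ell_e-g_e)-g_f\le\frac18+\frac18+\frac3{40}-\frac1{20}<\frac3{10}.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Feasibility is Lemma~\ref{lem:feasible}. By Fact~\ref{fact:hier}, a min cut that is not covered by Lemma~\ref{lem:topcut} or Lemma~\ref{lem:bottomcut} consists of four bottom edges, each with gain at least $\frac1{20}$. So every min cut $S$ has $g(\delta(S))\ge\frac15$, and
\[
\E[y(\delta(S))]\le1-\frac1{12}\cdot\frac15=\frac{59}{60}.\qedhere
\]
\end{proof}

\begin{thebibliography}{GLLMNS22}
\small
\bibitem[AGMOS17]{AGMOS17} A. Asadpour, M. X. Goemans, A. Madry, S. Oveis Gharan and A. Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Operations Research} 65, 2017.
\bibitem[BBL09]{BBL09} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{Journal of the AMS} 22, 2009.
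\bibitem[Bha26]{Bha26} R. Bhattacharjee. A four-thirds bound for short trail decompositions of half-integral TSP points. arXiv:2612.42422.
\bibitem[Chr76]{Chr76} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Report 388, Carnegie Mellon University, 1976.
\bibitem[EJ73]{EJ73} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Mathematical Programming} 5, 1973.
\bibitem[GB93]{GB93} M. X. Goemans and D. J. Bertsimas. Survivable networks, linear programming relaxations and the parsimonious property. \emph{Mathematical Programming} 60, 1993.
\bibitem[GKL24]{GKL24} L. Gurvits, N. Klein and J. Leake. From trees to polynomials and back again: new capacity bounds with applications to TSP. ICALP 2024.
\bibitem[GLLMNS22]{GLLMNS22} A. Gupta, E. Lee, J. Li, M. Mucha, H. Newman and S. Sarkar. Matroid-based TSP rounding for half-integral solutions. IPCO 2022. arXiv:2111.09290.
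\bibitem[Gur08]{Gur08} L. Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electronic Journal of Combinatorics} 15, 2008.
\bibitem[HN19]{HN19} A. Haddadan and A. Newman. Towards improving Christofides algorithm for half-integer TSP. ESA 2019.
\bibitem[JKW23]{JKW23} B. Jin, N. Klein and D. P. Williamson. A 4/3-approximation algorithm for half-integral cycle cut instances of the TSP. IPCO 2023. arXiv:2211.04639.
\bibitem[JKW24]{JKW24} B. Jin, N. Klein and D. P. Williamson. A lower bound for the max entropy algorithm for TSP. IPCO 2024.
\bibitem[JKW26]{JKW26} B. Jin, N. Klein and D. P. Williamson. Maximum entropy is a 10/7-approximation algorithm for the TSP on half-integral cycle cut instances. arXiv:2607.01536.
\bibitem[KKO20]{KKO20} A. R. Karlin, N. Klein and S. Oveis Gharan. An improved approximation algorithm for TSP in the half integral case. STOC 2020. arXiv:1908.00227.
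\bibitem[KKO21]{KKO21} A. R. Karlin, N. Klein and S. Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. STOC 2021.
\bibitem[KT25]{KT25} N. Klein and M. Taziki. Dual charging for half-integral TSP. arXiv:2507.17999.
\bibitem[OSS11]{OSS11} S. Oveis Gharan, A. Saberi and M. Singh. A randomized rounding approach to the traveling salesman problem. FOCS 2011.
\bibitem[Ser78]{Ser78} A. I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy} 17, 1978.
\bibitem[SV19]{SV19} D. Straszak and N. K. Vishnoi. Maximum entropy distributions: bit complexity and stability. COLT 2019.
\bibitem[SWvZ14]{SWvZ14} F. Schalekamp, D. P. Williamson and A. van Zuylen. 2-matchings, the traveling salesman problem, and the subtour LP: a proof of the Boyd--Carr conjecture. \emph{Mathematics of Operations Research} 39, 2014.
\end{thebibliography}

\end{document}
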